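\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Kb}{\bar{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{The Hilbert Property for K3 surfaces with one elliptic fibration and for Kummer threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an elliptic K3 surface over a number field has the Hilbert Property after a finite extension whenever the index of its fibration does not divide $24$. No second fibration is required. It follows that all elliptic K3 surfaces outside finitely many families potentially have the Hilbert Property. For infinitely many $18$-dimensional families with a single fibration, one rational point already implies the Hilbert Property over the ground field.

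We also prove that every abelian threefold over a number field is isogenous, over a finite extension, to one whose Kummer variety has the Hilbert Property.
\end{abstract}

\section{Introduction}

Hilbert's Irreducibility Theorem of 1892 says that the rational points of projective space do not all lift to finitely many irreducible covers of degree greater than one. Colliot-Th\'el\`ene and Sansuc \cite{CS} began the study of the varieties for which the same is true. These are said to have the \textit{Hilbert Property}. A variety has the \textit{potential} Hilbert Property if it acquires the Hilbert Property over a finite extension of the ground field.

Corvaja and Zannier \cite{CZ} showed that a smooth projective variety over a number field with the Hilbert Property is algebraically simply connected, and they asked for a converse.

\begin{question}\label{Q:CZ}
Let $X$ be a smooth projective simply connected variety over a number field $K$, with $X(K)$ Zariski-dense. Does $X$ have the Hilbert Property, at least potentially?
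\end{question}

Their test cases were K3 surfaces and Kummer varieties; see \cite{FJ} for a survey.

Rational points are potentially dense on every elliptic K3 surface \cite{BT}. The known approach to the Hilbert Property uses two elliptic fibrations. It was introduced in \cite{CZ} for the Fermat quartic and developed by Demeio \cite{D1,D2}. Gvirtz-Chen and Mezzedimi \cite{GM1,GM2} then proved the potential Hilbert Property for all K3 surfaces with two elliptic fibrations. They also listed the K3 surfaces with exactly one, and posed these as an open problem. The list consists of $92$ Picard lattices of rank at least $3$, and of the infinite series
\[
\Lambda_t=\begin{pmatrix}0&t\\ t&-2\end{pmatrix},\qquad t\geq 1.
\]
Each $\Lambda_t$ corresponds to an $18$-dimensional family of surfaces with finite automorphism group.

For a Kummer variety $A/\{\pm1\}$, the potential Hilbert Property is known when $A$ is a surface \cite{GM1} or a hyperelliptic Jacobian \cite{GH}. The proof in the latter case starts from a rational curve on the Kummer variety. By a theorem of Pirola \cite{Pi}, there is no such curve when $A$ is very general of dimension at least $3$.

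\smallskip

We prove one theorem in each direction. The \textit{index} of an elliptic fibration is the greatest common divisor of the degrees of its multisections over $\Kb$.

\begin{theorem}\label{Thm:K3}
Let $X$ be a K3 surface over a number field $K$, and let $\pi:X\to\P^1$ be an elliptic fibration over $K$ whose index does not divide $24$.
\begin{itemize}
\item[(i)] The surface $X$ has the potential Hilbert Property.
\item[(ii)] If the geometric fibers of $\pi$ are irreducible and $X(K)$ is Zariski-dense, then $X$ has the Hilbert Property over $K$.
\end{itemize}
\end{theorem}

This settles all but eight members of the infinite series.

\begin{corollary}\label{Cor:finite}
There is an explicit list of $100$ lattices such that every elliptic K3 surface over a number field, whose geometric Picard lattice is not on the list, has the potential Hilbert Property.
\end{corollary}

For odd $t$ we need neither a field extension nor a density hypothesis.

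\begin{corollary}\label{Cor:odd}
Let $t\geq5$ be odd, and let $X$ be a K3 surface over a number field $K$ with geometric Picard lattice $\Lambda_t$. If $X(K)\neq\emptyset$, then $X$ has the Hilbert Property over $K$.
\end{corollary}

The closest earlier argument is in \cite[Sec.~3]{GM2}. There, for each large prime $p$, an elliptic K3 surface is dominated with degree $p^2$ by one with two fibrations, and this is used to handle covers of degree prime to $p$. The dominating surface and its field of definition depend on $p$, so only a restricted set of covers can be treated over a given field. We use instead a \textit{coprime Jacobian} of $X$ itself. This single surface dominates $X$, over $K$, by maps of degree prime to any given integer. In Picard rank two, the fact that a coprime Jacobian may have more fibrations than the original surface follows from \cite{vG,SZ}, and it is also used in \cite[Prop.~3.3]{GM2}.

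\smallskip

Our second theorem concerns Kummer varieties.

\begin{theorem}\label{Thm:Prym}
Let $C\to E$ be a ramified double cover of smooth projective geometrically connected curves over a number field, with $E$ of genus one, and let $P$ be its Prym variety. Then $P/\{\pm1\}$ has the potential Hilbert Property.
\end{theorem}

In dimension three these Prym varieties are dense in their moduli space, and we obtain the following.

\begin{corollary}\label{Cor:threefolds}
\begin{itemize}
\item[(i)] The moduli space of $(1,1,2)$-polarized abelian threefolds has a dense Zariski open subset such that, for each of its members $A$ over a number field, $A/\{\pm1\}$ has the potential Hilbert Property.
\item[(ii)] Let $A$ be any abelian threefold over a number field. Over some finite extension $K$, it is isogenous to a threefold whose Kummer variety has the Hilbert Property. Moreover, infinitely many quadratic twists of $A_K$ have Zariski-dense $K$-points.
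\end{itemize}
\end{corollary}

As in \cite[Thm.~1.2]{D1} and \cite{GH}, the points of the quotient come from twists, to which we apply the irreducibility theorem of \cite{CDJLZ}. Our twists are produced by a curve of genus one. The rational points of such a curve form a thin set, so we have to prove that the relevant covers ramify over it. This is where we need the Prym variety itself, and not only its isogeny class.

\smallskip

Section 2 collects the results that we quote. Theorems \ref{Thm:K3} and \ref{Thm:Prym} are proved in Sections 3 and 4, which can be read in either order. The corollaries are deduced in Section 5.

\section{Background and notation}

\paragraph{Notation}
Throughout, $K$ is a number field and $\Kb\subset\C$ is its algebraic closure. An \textit{elliptic fibration} is a morphism to $\P^1$ whose generic fiber is a smooth geometrically connected curve of genus one. It need not have a section. For a K3 surface $X$ over $K$ we write $N(X)=\Pic X_{\Kb}$. If $F$ is the fiber class of an elliptic fibration of index $t$, then $F$ is primitive and $F\cdot N(X)=t\Z$.

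\paragraph{Thin sets}
Let $X/K$ be geometrically integral. A subset of $X(K)$ is \textit{thin} if it lies in
\begin{equation}\label{Eq:thin}
D(K)\cup\bigcup_{i=1}^r g_i(Y_i(K)),
\end{equation}
where $D\subsetneq X$ is closed, the $Y_i$ are integral, and the $g_i:Y_i\to X$ are dominant and generically finite of degree $>1$. After enlarging $D$, one may take the $g_i$ finite and the $Y_i$ normal and geometrically integral. The Hilbert Property means that $X(K)$ is not thin. It is a birational invariant \cite[Ch.~3]{Se}.

We use the following three theorems.

\begin{theorem}[{special case of \cite[Thm.~1.1]{D2}}]\label{Thm:Demeio}
Let $X/K$ be a K3 surface with two elliptic fibrations over $K$, such that no curve is contracted by both. If $X(K)$ is Zariski-dense, then $X$ has the Hilbert Property.
\end{theorem}

\begin{theorem}[{\cite[Thms.~1.1 and 4.5]{GM2}}]\label{Thm:GM}
A K3 surface $X/K$ with two distinct elliptic fibrations over $\Kb$ has the potential Hilbert Property. If $X_{\Kb}$ has exactly one elliptic fibration, then $N(X)$ is some $\Lambda_t$ or one of $92$ explicit lattices of rank at least $3$.
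\end{theorem}

\begin{theorem}[{\cite[Thm.~1.3]{CDJLZ}}]\label{Thm:CDJLZ}
Let $A/K$ be an abelian variety and $\Omega\subset A(K)$ a Zariski-dense subgroup. Let $Z_i\to A$ be finitely many ramified finite surjective morphisms, with the $Z_i$ normal and integral. Then some coset of a finite index subgroup of $\Omega$ avoids the images of all the $Z_i(K)$.
\end{theorem}

\paragraph{Fibrations on K3 surfaces}
The \textit{Weyl group} of a K3 surface $X$ is generated by the reflections $x\mapsto x+(x\cdot r)r$, for $r\in N(X)$ with $r^2=-2$. The orbit of a non-zero class in the closure of the positive cone contains exactly one nef class. A primitive nef class of square zero is the fiber class of an elliptic fibration of $X_{\Kb}$. See \cite[Ch.~8, Sec.~2 and Ch.~2, Prop.~3.10]{Hu}. If such a class is Galois invariant and $X(K)\ne\emptyset$, then it comes from a line bundle on $X$, so the fibration is defined over $K$.

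\paragraph{Coprime Jacobians}
Let $\pi:X\to\P^1$ be an elliptic K3 surface over $K$, of index $t$ and with fiber class $F$. Its generic fiber $X_\eta$ is a torsor under its Jacobian $J$, and has a class $[X]$ in the torsion group $H^1(K(\P^1),J)$. For $k\geq1$, let $\pi_k:X_k\to\P^1$ be the minimal regular model of $\Pic^k(X_\eta)$. It is a K3 surface with the same types of geometric fibers as $X$, and $[X_k]=k[X]$ \cite[Ch.~11, Secs.~4--5]{Hu}. The map sending a point to $k$ times its divisor class gives a dominant rational map
\begin{equation}\label{Eq:mult}
X\dashrightarrow X_k\quad\text{of degree }k^2,\text{ defined over }K.
\end{equation}

Endow $\Z\oplus N(X)\oplus\Z$ with the pairing
\[
(r,D,s)\cdot(r',D',s')=D\cdot D'-rs'-r's.
\]
If $k$ is prime to $t$, then over $\Kb$ the surface $X_k$ is a fine moduli space of stable sheaves on $X$ with Mukai vector $v=(0,F,k)$. By Mukai's theorem \cite{Mu}, a universal sheaf induces an isometry
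\begin{equation}\label{Eq:Mukai}
v^\perp/\Z v\ \cong\ N(X_k).
\end{equation}
Up to sign and duality conventions, it sends a vector to the first Chern class of its Fourier--Mukai transform, which has rank zero.

\begin{remark}\label{Rmk:Galois}
If the geometric fibers of $\pi$ are irreducible, then (\ref{Eq:Mukai}) is Galois equivariant. Indeed, $X_k$ is then the moduli space over $K$ of torsion-free sheaves of rank one and degree $k$ on the fibers. A Galois conjugate of a universal sheaf is again universal, so it differs from the original by a line bundle from $X_k$. Tensoring with a line bundle does not change the first Chern class of a class of rank zero.
\end{remark}

\paragraph{Twists}
Let $Z/K$ be a quasi-projective variety with an involution $\iota$, and let $d\in K^*$. We write $Z^d$ for the twist of $Z$ by $\iota$ and $K(\sqrt d)/K$. It has the same quotient $Z/\iota$. On an abelian variety we always take $\iota=-1$.

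\section{Coprime Jacobians and Hilbert Property}

\subsection{Maps of coprime degrees}

\begin{lemma}\label{Lem:coprime}
Let $X$ and $X'$ be geometrically integral varieties over $K$. Suppose that for each $n\geq1$ there is a dominant generically finite rational map $X'\dashrightarrow X$ over $K$ of degree prime to $n$. If $X'$ has the Hilbert Property, then so does $X$.
\end{lemma}

\begin{proof}
Suppose that $X(K)$ lies in a set (\ref{Eq:thin}). Choose $\varphi:X'\dashrightarrow X$ of degree prime to $\prod_i\deg g_i$. Since the degrees are coprime, $K(Y_i)\otimes_{K(X)}K(X')$ is a field for each $i$. After shrinking $X'$, we may therefore assume that $\varphi$ is a morphism whose image avoids $D$, and that each $Y_i\times_XX'$ is integral, of degree $\deg g_i>1$ over $X'$. Every point of $X'(K)$ lifts to one of these covers. So $X'(K)$ is thin, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:descent}
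Let $X$ be an elliptic K3 surface over $K$, and let $k$ be prime to the order $m$ of $[X]$. If $X_k$ has the Hilbert Property over a finite extension $L/K$, then so does $X$.
\end{proposition}

\begin{proof}
Given $n\ge 1$, choose $q\geq1$ prime to $n$ with $qk\equiv1\pmod m$. Then $[(X_k)_q]=qk[X]=[X]$, so $(X_k)_q\cong X$. By (\ref{Eq:mult}) there is a map $X_k\dashrightarrow X$ of degree $q^2$ over $K$. Now apply Lemma \ref{Lem:coprime} over $L$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:K3}}

We need a coprime Jacobian with a second fibration. We detect it by a congruence.

\begin{lemma}\label{Lem:two}
Let $Y/K$ be a K3 surface, let $t\geq1$, and let $e,e'\in N(Y)$ be primitive classes of square zero with
\[
e\cdot e'>0,\qquad e\cdot N(Y)\subset t\Z,\qquad e'-e\notin tN(Y).
\]
Then $Y_{\Kb}$ has two distinct elliptic fibrations. If $e$ and $e'$ are Galois invariant, the two fiber classes can be chosen Galois invariant.
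\end{lemma}

\begin{proof}
As $e\cdot e'>0$, after changing both signs if necessary, both classes lie in the closure of the positive cone. The nef classes in their Weyl orbits are fiber classes. A reflection sends $e$ to $e+(e\cdot r)r\in e+tN(Y)$, and it preserves $tN(Y)$. Hence the Weyl group preserves $e+tN(Y)$, and the two orbits are distinct.

The Galois group normalizes the Weyl group and preserves the nef cone. It therefore fixes the unique nef class in the orbit of an invariant class.
\end{proof}

\begin{proposition}\label{Prop:second}
Let $\pi:X\to\P^1$ be an elliptic K3 surface over $K$ of index $t\nmid24$, and let $m\geq1$. There is $k\geq1$, prime to $m$, such that $X_k$ has two distinct elliptic fibrations over $\Kb$. If the geometric fibers of $\pi$ are irreducible, the two fiber classes can be chosen Galois invariant.
\end{proposition}

\begin{proof}
Let $F$ be the fiber class and $H$ an ample class defined over $K$. Let $F'$ be the primitive class on the ray spanned by $2(H\cdot F)H-(H^2)F$. It is Galois invariant, it has square zero, and $F\cdot F'>0$. If $F'-F\notin tN(X)$, Lemma \ref{Lem:two} shows that $k=1$ works.

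Otherwise write $F'=F+tR$, where $R\in N(X)$ is Galois invariant. Then $F\cdot R=tj$ for an integer $j>0$, and $(F')^2=0$ gives $R^2=-2j$.

The group $(\Z/t\Z)^*$ is killed by $2$ exactly when $t$ divides $24$. So we can choose $k\geq1$, prime to $mtj$, with
\[
k^2\not\equiv1\pmod t.
\]
Put $v=(0,F,k)$ and
\[
e=(0,0,-1),\qquad a=(tj,kR,0),\qquad e'=ta+k^2e=(t^2j,\,tkR,\,-k^2).
\]
These vectors lie in $v^\perp$, and
\[
e^2=0,\qquad e\cdot e'=t^2j>0,\qquad (e')^2=-2jt^2k^2+2jt^2k^2=0.
\]
We check the remaining hypotheses of Lemma \ref{Lem:two} for the images of $e,e'$ in $v^\perp/\Z v\cong N(X_k)$.

If $(r,D,s)\in v^\perp$, then $rk=D\cdot F\in t\Z$. Hence $t$ divides $r=e\cdot(r,D,s)$.

If the image of $e$ were divisible by a prime $p$, we would have $e\equiv\lambda v\pmod p$ for some $\lambda\in\Z$. Since $F$ is primitive, the middle coordinate gives $\lambda\equiv0$, which contradicts the last coordinate.

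Suppose that $e'\equiv\lambda v\pmod p$. The first coordinate gives $p\mid tj$, so $p\nmid k$. The last coordinate then gives $\lambda\equiv-k$. The middle coordinate gives $k(F+tR)\equiv0$, which contradicts the primitivity of $F'$. So the images of $e$ and $e'$ are both primitive.

Finally, $e'-e=ta+(k^2-1)e$. Its image is not divisible by $t$, because the image of $e$ is primitive and $t\nmid k^2-1$.

Lemma \ref{Lem:two} now applies to $X_k$. The vectors $e,e'$ are Galois invariant, so the last assertion follows from Remark \ref{Rmk:Galois}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:K3}]
Let $m$ be the order of $[X]$, and take $k$ as in Proposition \ref{Prop:second}. By Theorem \ref{Thm:GM}, the surface $X_k$ has the Hilbert Property over a finite extension of $K$. Proposition \ref{Prop:descent} gives (i).

Assume the hypotheses of (ii). By (\ref{Eq:mult}), $X_k(K)$ is Zariski-dense. At least one of the two Galois invariant fiber classes on $X_k$ differs from that of $\pi_k$, and it defines a fibration $\pi'$ over $K$. The geometric fibers of $\pi_k$ are irreducible and have positive intersection with those of $\pi'$. Hence no curve is contracted by both fibrations. By Theorem \ref{Thm:Demeio}, $X_k$ has the Hilbert Property over $K$. By Proposition \ref{Prop:descent}, so does $X$.
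\end{proof}

\section{Prym varieties and Hilbert Property}

In this section $C\to E$ and $P$ are as in Theorem \ref{Thm:Prym}. We write $\iota$ for the covering involution, and also for the involutions that it induces.

\subsection{A curve on the Kummer variety}

\begin{lemma}\label{Lem:curve}
Over $\Kb$ there are a ramified double cover $C'\to E'$ of smooth connected projective curves, with $E'$ of genus one, and a morphism $f:C'\to P$ such that:
\begin{itemize}
\item[(a)] $f\circ\iota=-f$;
\item[(b)] $\alpha\circ f$ is non-constant for every non-zero $\alpha\in\End(P_{\Kb})$;
\item[(c)] if $Z\to P$ is a connected finite \'etale cover of degree $>1$, with an involution lifting $-1$, then the cover $(C'\times_PZ)/\iota\to E'$ is connected and ramified.
\end{itemize}
\end{lemma}

\begin{proof}
We work first over $\C$. Write $P=V/\Lambda$, where $V$ is dual to the space of anti-invariant holomorphic $1$-forms on $C$, and $\Lambda$ is the anti-invariant part of $H_1(C,\Z)$. Let $W\subset C$ be the set of ramification points. We claim that
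\begin{equation}\label{Eq:lattice}
\Lambda=\{\gamma-\iota\gamma:\ \gamma\in H_1(C,W;\Z)\}.
\end{equation}
The inclusion $\supset$ is clear. For the other one, lift to $C$ a cell decomposition of $E$ whose vertices are exactly the branch points. Then $\iota$ permutes the edges and the faces freely. Let $c$ be a cellular cycle with anti-invariant class, so that $c+\iota c=\partial b$. The chain $b-\iota b$ is an anti-invariant $2$-cycle, hence zero. Thus $b=b_0+\iota b_0$ for some $b_0$. The chain $c-\partial b_0$ is then anti-invariant, so it equals $\gamma-\iota\gamma$ for a cellular $1$-chain $\gamma$. The boundary of $\gamma$ is supported on $W$, and (\ref{Eq:lattice}) follows.

Let $\tilde C$ be the universal cover of $C$, let $\tilde W\subset\tilde C$ be the preimage of $W$, and fix $w\in\tilde W$. Define $\tilde f:\tilde C\to V$ by $\tilde f(z)=\int_w^z$. The group $H_1(C,W;\Z)$ is generated by the images of paths from $w$ to points of $\tilde W$. So, by (\ref{Eq:lattice}), the vectors $2\tilde f(z)$, for $z\in\tilde W$, generate $\Lambda$.

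Let $\Gamma$ be the group of automorphisms of $\tilde C$ lying over $1$ or $\iota$, so that $\tilde C/\Gamma=E$. For $g\in\Gamma$ we have $\tilde f(gz)=\pm\tilde f(z)+\tilde f(gw)$, with the minus sign when $g$ lies over $\iota$. This defines a homomorphism
\[
\rho:\Gamma\to\tfrac12\Lambda\rtimes\{\pm1\}.
\]
The non-trivial elements of $\Gamma$ with a fixed point are the involutions $g_z$ fixing the points $z\in\tilde W$, and $\rho(g_z)$ is the map $x\mapsto2\tilde f(z)-x$. Since $\tilde f(w)=0$, the elements $\rho(g_z)$ generate
\[
\Pi=\Lambda\rtimes\{\pm1\}.
\]

The subgroup $\Gamma'=\rho^{-1}(\Pi)$ has finite index in $\Gamma$ and contains every $g_z$. Hence $E'=\tilde C/\Gamma'$ is a finite \'etale cover of $E$, and has genus one. Put $C'=\tilde C/(\Gamma'\cap\pi_1(C))=C\times_EE'$. Then $\tilde f$ descends to a morphism $f:C'\to P$ satisfying (a). The image of $\tilde f$ spans $V$, which gives (b).

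A cover $Z$ as in (c) has the form $V/\Lambda_0$, with involution $x\mapsto\lambda-x$ for some $\lambda\in\Lambda$. Let $\Pi_0\subset\Pi$ be generated by $\Lambda_0$ and this map, and let $S=\Pi/\Pi_0$. Then $\#S=[\Lambda:\Lambda_0]>1$, and
\[
(C'\times_PZ)/\iota=(\tilde C\times S)/\Gamma'.
\]
The local monodromies of this cover of $E'$ are the permutations of $S$ given by the $\rho(g_z)$. They generate a transitive group. So the cover is connected and ramified.

Finally, $E'$ and $C'$ are defined over $\Kb$, being \'etale over $E$ and $C$. The morphism $2f$ is the composite of $C'\to C$ with $x\mapsto[x-\iota x]$. It is defined over $\Kb$, and therefore so is $f$.
\end{proof}

We enlarge $K$ so that $C'\to E'$ and $f$ are defined over $K$ and $E'(K)$ is infinite. The next lemma is the height argument of Demjanenko and Manin.

\begin{lemma}\label{Lem:dense}
For all but finitely many points $c\in C'(\Kb)$ of degree at most $2$ over $K$, the group $\Z f(c)$ is Zariski-dense in $P$.
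\end{lemma}

\begin{proof}
Let $\hat h$ be the N\'eron--Tate height of a symmetric ample line bundle $M$ on $P$, and let $h$ be a height on $C'$ attached to a divisor of degree one. For $\alpha\in\End(P_{\Kb})$ put $q(\alpha)=\deg(\alpha f)^*M$. Then
\[
\hat h(\alpha f(c))/h(c)\longrightarrow q(\alpha)\qquad\text{as }h(c)\to\infty.
\]
The left side is a quadratic form in $\alpha$, so $q$ is one as well. It is integer valued, and positive on non-zero endomorphisms by (b). Hence it is positive definite, and so is the left side when $h(c)$ is large. For such $c$, no non-zero endomorphism kills $f(c)$. By Poincar\'e reducibility, $\Z f(c)$ is then dense. We conclude by Northcott's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Prym}}

A point $y\in E'(K)$ outside the branch locus lifts to $(C')^d(K)$ for exactly one class $d=d(y)\in K^*/K^{*2}$. By (a), the image of such a lift under $f$ is a point $x_y\in P^{d(y)}(K)$. The twists of $C'$ have genus at least two, so by Faltings' theorem the map $y\mapsto d(y)$ has finite fibers.

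\begin{proof}[Proof of Theorem \ref{Thm:Prym}]
Let $X=P/\{\pm1\}$, and suppose that $X(K)$ lies in a set (\ref{Eq:thin}), with the $g_i$ finite and the $Y_i$ normal and geometrically integral. We may assume that $D$ contains the image of $P[2]$. Write $K(P)=K(X)(\sqrt u)$. We sort the covers into three types.

We call $i$ \textit{split} if $u$ is a square in $\Kb(Y_i)$. Then $d_iu$ is a square in $K(Y_i)$ for some $d_i\in K^*$, and $g_i$ factors through $P^{d_i}$. If $d\neq d_i$ modulo squares, then outside $D$ the set $g_i(Y_i(K))$ does not meet the image of $P^d(K)$.

If $i$ is not split, let $Z_i$ be the normalization of $Y_i$ in $K(Y_i)(\sqrt u)$. It is a geometrically integral cover of $P$ of degree $\deg g_i$, with an involution lifting $-1$. Over $X\setminus D$ we have $Z_i^d=Y_i\times_XP^d$. So a point of $P^d(K)$ over $X\setminus D$ maps into $g_i(Y_i(K))$ if and only if it lifts to $Z_i^d(K)$. We call $i$ \textit{\'etale} or \textit{ramified} according to the type of $Z_i\to P$.

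For \'etale $i$, the curve $B_i=(C'\times_PZ_i)/\iota$ is geometrically connected of genus at least two, by (c). Hence $B_i(K)$ is finite. Since $E'(K)$ is infinite, we can use Lemma \ref{Lem:dense} to choose $y\in E'(K)$ such that, with $d=d(y)$ and $x=x_y$:
\begin{itemize}
\item $d\neq d_i$ modulo squares, for every split $i$;
\item $y$ does not lift to $B_i(K)$, for any \'etale $i$;
\item $\Z x$ is Zariski-dense in $P^d$.
\end{itemize}
By the second condition, $x$ does not lift to $Z_i^d(K)$ for any \'etale $i$.

Let $n=\prod_i\deg g_i$ and $\Omega=n\Z x$. We claim that no point $x'\in x+\Omega$ lifts to $Z_i^d(K)$ with $i$ \'etale. If one did, we could take the lift as origin. Then $Z_i^d$ would be an abelian variety, mapping to $P^d$ by an isogeny of degree dividing $n$ followed by translation by $x'$. The image of $Z_i^d(K)$ would contain $x'+nP^d(K)$, and hence $x$. This proves the claim.

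Now apply Theorem \ref{Thm:CDJLZ} to $\Omega$ and to the ramified covers $Z_i^d\to P^d$, composed with translation by $-x$. We obtain a Zariski-dense subset of $x+\Omega$ whose points lift to none of the $Z_i^d(K)$. One of these points lies over $X\setminus D$. Its image in $X(K)$ is outside the set (\ref{Eq:thin}), a contradiction.
\end{proof}

\section{K3 surfaces and Kummer threefolds with the Hilbert Property}

\subsection{K3 surfaces with one elliptic fibration}

\begin{proof}[Proof of Corollary \ref{Cor:finite}]
The list consists of the $92$ lattices of Theorem \ref{Thm:GM} and the eight lattices $\Lambda_t$ with $t\mid24$. By that theorem, it remains to treat $N(X)\cong\Lambda_t$ with $t\nmid24$. A primitive class $F$ of square zero in a lattice $N$ of rank two and determinant $-t^2$ satisfies $F\cdot N=t\Z$. So the fibration has index $t$, and Theorem \ref{Thm:K3}(i) applies.
\end{proof}

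For Corollary \ref{Cor:odd} we must prove density over the ground field. As in \cite{BT}, we do so by showing that a rational multisection is not torsion.

\begin{lemma}\label{Lem:multisection}
Let $\pi:X\to\P^1$ be an elliptic K3 surface over $K$ with irreducible geometric fibers. Suppose that $X$ contains a smooth curve $R\cong\P^1_K$ of degree $t\geq5$ over the base. Then $X(K)$ is Zariski-dense.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the complement of the singular points of the fibers. It is a torsor under the smooth group scheme $\Pic^0_{X/\P^1}$. Define $\psi:X^\circ\to\Pic^0_{X/\P^1}$ by sending $x$ to the class of $tx-R$ on the fiber through $x$. We claim that, for every $N\geq1$, the map $N\psi$ does not vanish identically on $R\cap X^\circ$.

Suppose that it does, and work over $\Kb$. On each fiber, $N\psi$ is multiplication by $Nt$ up to translation. Its zero locus is thus \'etale over $\P^1$, and $R$ is transverse to the fibers at all points of $X^\circ$. On the smooth part of a cuspidal fiber $N\psi$ is injective, and a smooth curve meets a cusp with multiplicity at most $3$. A cuspidal fiber would therefore force $t\le4$. So $\pi$ has $24$ singular fibers, all nodal.

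Let $B\to\P^1$ be the Galois closure of $R\to\P^1$, of degree $n$, and let $S\to B$ be the minimal regular model of the base change of $X$. Then $\chi(\mathcal O_S)=2n$, and $R$ gives $t$ sections $P_1,\dots,P_t$ of $S$ whose differences are torsion.

Consider a nodal fiber of $\pi$. If $R$ misses the node, put $e=1$; the fibers of $S$ above it are irreducible. Otherwise let $e$ be the intersection multiplicity of $R$ with the fiber at the node. Above this fiber, $S$ has $n/e$ fibers of type $I_e$. Choose local coordinates with $\pi=z_1z_2$. As $R$ is smooth, one of $z_1,z_2$ is a uniformizer on $R$. Consequently, in each of these $I_e$ fibers, the $e$ sections coming from the node meet one and the same component. That component is adjacent to the strict transform of the nodal curve, which meets the other $t-e$ sections.

We apply Shioda's height formula \cite[Thm.~8.6]{Sh}, with $P_j$ as zero section. For $i\neq j$ it reads
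\[
0=2\chi(\mathcal O_S)+2\,P_i\cdot P_j-\sum_{b\in B}\mathrm{contr}_b .
\]
Here $\mathrm{contr}_b=(e-1)/e$ if $P_i$ and $P_j$ meet adjacent components of an $I_e$ fiber over $b$, and $\mathrm{contr}_b=0$ if they meet the same component. Sum over the pairs $i<j$, use $P_i\cdot P_j\geq0$, and divide by $n$. This gives
\[
2t(t-1)\ \leq\sum_{\text{nodal fibers}}\frac{(t-e)(e-1)}{e}\ \leq\ 24(\sqrt t-1)^2,
\]
because each summand equals $t+1-e-t/e$. With $y=\sqrt t$, the inequality becomes $(y-2)(y^2+3y-6)\leq0$. This is false for $t\geq5$, and the claim is proved.

By Merel's theorem, some $N$ kills the $K$-rational torsion of all elliptic curves over $K$. By the claim, for all but finitely many $x\in R(K)$ the fiber through $x$ is smooth and $\psi(x)$ has infinite order. Each of these fibers has infinitely many $K$-points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:odd}]
The lattice $\Lambda_t$ has only one class of square $-2$ up to sign. So $X_{\Kb}$ contains exactly one smooth rational curve $R$. The two primitive classes of square zero in the closure of the positive cone have degrees $t$ and $-t$ on $R$. Hence there is exactly one elliptic fibration $\pi$, its index is $t$, and $R$ has degree $t$ over the base. The fibers are irreducible, since components of reducible fibers are smooth rational curves.

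By uniqueness, and because $X(K)\neq\emptyset$, both $R$ and $\pi$ are defined over $K$. The genus zero curve $R$ carries a divisor of odd degree $t$, so $R\cong\P^1_K$. By Lemma \ref{Lem:multisection}, $X(K)$ is Zariski-dense. An odd integer $t\geq5$ does not divide $24$, so Theorem \ref{Thm:K3}(ii) applies.
\end{proof}

\begin{example}
Let $X\subset\P^5_K$ be a smooth intersection of three quadrics, with $N(X)$ generated by the hyperplane class $H$ and a twisted cubic $R$. Then $(H-R)^2=0$ and $(H-R)\cdot R=5$, so $N(X)\cong\Lambda_5$. The curve $R$ is unique, hence defined over $K$, and it has a $K$-point because its degree is odd. Therefore $X$ has the Hilbert Property over $K$.
\end{example}

\subsection{Abelian threefolds}

\begin{proof}[Proof of Corollary \ref{Cor:threefolds}]
The Prym variety of a double cover of a genus one curve with six branch points is a threefold with a polarization of type $(1,1,2)$. By \cite{MN}, the resulting map of moduli spaces is birational, so its image contains a dense Zariski open set $\mathcal U$. The map is defined over $\bar\Q$, so every $\bar\Q$-point of $\mathcal U$ comes from a cover defined over a number field. Theorem \ref{Thm:Prym} gives (i).

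The group $\Sp_6(\Q)$ is dense in $\Sp_6(\R)$, which acts transitively on the Siegel upper half space. Hence the polarized threefolds isogenous to $A$ are dense in the moduli space, and one of them, say $P$, lies in $\mathcal U$. It is defined over $\bar\Q$, so (i) applies to it. Take $K$ as in Section 4, large enough that the isogeny is defined over $K$. The classes $d(y)$ take infinitely many values, and by Lemma \ref{Lem:dense} the set $P^{d(y)}(K)$ is Zariski-dense for all but finitely many $y$. Since $A^d$ is isogenous to $P^d$ over $K$, this proves (ii).
\end{proof}

\begin{remark}
Our methods stop short of a complete answer in both directions. We do not treat the $100$ lattices of Corollary \ref{Cor:finite}, which include that of a very general elliptic K3 surface with a section. For a fibration with a section, every $X_k$ is isomorphic to $X$. We also do not know how to remove the isogeny from Corollary \ref{Cor:threefolds}(ii).
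\end{remark}

\end{document}
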